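\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title[Time-dependent Buchdahl bounds]{Buchdahl bounds for time-dependent spacetimes and the formation of trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ratio $2m/r$ in spherically symmetric, time-dependent solutions of the Einstein equations, for any matter with non-negative radial pressure obeying the dominant energy condition. If all radial light rays come from infinity and return there, we prove that
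\[
\frac{2m}{r}\le 1-\eta
\]
everywhere, with an explicit universal $\eta>0$. We also prove that the sharp static Buchdahl bound can be exceeded by a given amount only for a limited time.

For the Einstein--Vlasov system we deduce criteria for the formation of trapped surfaces which do not depend on the shape of the distribution function. In particular, every time-symmetric datum with $\sup 2m/r\ge 1-10^{-17}$ collapses to a black hole, and $8/9$ is the exact threshold for the compactness which can be sustained without collapse.
\end{abstract}

\maketitle

\section{Introduction}

Since the classical paper by H.~A.~Buchdahl \cite{Bu}, many works have asked how compact a self-gravitating body can be without being a black hole. Consider a smooth, time-oriented, spherically symmetric solution of
\begin{equation}\label{Einstein}
G_{\alpha\beta}=8\pi T_{\alpha\beta}\qquad\text{on }\R\times\R^3 .
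\end{equation}
Its metric is $g+r^2g_{S^2}$, where $g$ is a Lorentzian metric on the two-dimensional space of orbits $\cQ$ and $r$ is the area radius. The \emph{Hawking mass} $m$ is defined by
\[
D:=g(\nabla r,\nabla r)=1-\frac{2m}{r}.
\]
A sphere is \emph{regular} if $D>0$, \emph{trapped} if $r$ has negative derivative along both future null directions, and \emph{anti-trapped} if this holds for both past ones. We denote by $p_T$ the tangential pressure, and by $\rho$ and $p$ the energy density and radial pressure measured by a radially moving observer. Throughout the paper we suppose that, for some constant $\Omega\ge1$,
\begin{equation}\label{E}
0\le p\le\rho\quad\text{and}\quad p+2p_T\le\Omega\rho\qquad\text{for every radial observer.}
\end{equation}
Kinetic matter satisfies \eqref{E} with $\Omega=1$. Any matter with $p\ge0$ obeying the dominant energy condition satisfies it with $\Omega=3$.

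For \emph{static} solutions the answer is known:
\begin{equation}\label{static}
\frac{2m}{r}\le x_\Omega:=1-\frac1{(1+2\Omega)^2},\qquad\text{in particular } x_1=\frac89 .
\end{equation}
Buchdahl obtained the value $8/9$ for isotropic fluids with non-increasing density, and H.~Bondi \cite{Bo} studied more general fluids. The sharp bound \eqref{static} is due to H.~Andr\'easson \cite{An3}, with a second proof by P.~Karageorgis and J.~Stalker \cite{KS}.

Inequality \eqref{static} excludes very compact equilibria, but it does not say that a very compact body collapses. The body might pulsate, bounce or eject part of its mass. In the introduction of \cite{An1}, Andr\'easson motivates the study of Buchdahl inequalities by the expectation that a trapped surface forms once $2m/r$ exceeds such a bound. The question matters for cosmic censorship since, for collisionless matter, one trapped sphere implies that future null infinity is complete \cite{Da,DaRe}.

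For the massless scalar field, a general criterion for trapping was proved by D.~Christodoulou \cite{Ch}. It implies that a thin shell carrying a fixed fraction of $r/2$ as mass collapses if it is thin enough. This is false for collisionless matter, because of the static shells in \cite{An2}. The known collapse theorems for the Einstein--Vlasov system concern specially prepared data, in which the collapsing matter is close to dust or moves inward within prescribed ranges of momenta \cite{Ren,AKR,AR1,An5,AR2}. The criteria of \cite{SY,BMO} detect horizons which are already present in the data. To our knowledge, no bound better than $2m/r<1$ was available for general time-dependent solutions of \eqref{Einstein}--\eqref{E} in the following class.

\begin{definition}
The spacetime is \emph{horizonless} if every inextendible radial null geodesic meets the centre exactly once, and $r\to\infty$ at both its ends.
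\end{definition}

Thus no radial light ray is captured by a black hole, emitted by a white hole, or stopped by a singularity. No stationarity, periodicity or decay in time is required.

\subsection{Main results}

Our first result is a uniform gap between horizonless spacetimes and black holes.

\begin{theorem}\label{thm: gap}
In every horizonless spacetime satisfying \eqref{E},
\[
\frac{2m}{r}<1-\eta_\Omega\quad\text{everywhere},\qquad\text{where }\eta_\Omega:=10^{-17}\,\Omega^{-27}.
\]
\end{theorem}

Over long times, the static constant reappears.

\begin{theorem}\label{thm: sharp}
There exists $C=C(\Omega)$ with the following property. In a horizonless spacetime satisfying \eqref{E}, let $R>0$ and let $s$ be the proper time on the curve $\{r=R\}$. Then $s$ ranges over all of $\R$ and, if $2m/R\ge x_\Omega$ for $s\in[s_1,s_2]$,
\[
\int_{s_1}^{s_2}\Big(\frac{2m}{R}-x_\Omega\Big)\,ds\le CR .
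\]
In particular, $\liminf_{s\to\pm\infty}2m/R\le x_\Omega$.
\end{theorem}

\begin{remark}
The sign of $p$ is essential in both theorems. Charged matter obeys the dominant energy condition, but the electric field has negative radial pressure, and dispersing solutions can approach an extremal black hole \cite{KU}. Theorem \ref{thm: gap} shows that horizonless solutions cannot do so under \eqref{E}.
\end{remark}

We now turn to the initial value problem. A \emph{polar slice} is an integral curve of $\nabla r$ made of regular spheres, on which $r$ ranges over $(0,\infty)$. A foliation by polar slices gives Schwarzschild coordinates
\begin{equation}\label{Schw}
g=-a^2D\,dt^2+D^{-1}dr^2,\qquad a>0 .
\end{equation}
In this setting $\rho$, $p$ and the outward energy flux $j$ refer to the observers at constant $r$.

In the Einstein--Vlasov system, $T_{\alpha\beta}$ is the second moment of a density $f\ge0$ on the unit mass shell, and $f$ is constant along the geodesic flow. An \emph{admissible datum} is a non-negative, spherically symmetric $f_0=f_0(x,w)\in C_c^\infty(\R^3\times\R^3)$ with $2m(r)<r$ for all $r=|x|>0$, where
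\[
\rho=\int\sqrt{1+|w|^2}\,f_0\,dw,\qquad j=\int\frac{x\cdot w}{r}\,f_0\,dw,\qquad m(r)=\int_{|x|<r}\rho\,dx .
\]
It determines Cauchy data on a polar slice, and a local solution in the coordinates \eqref{Schw} with $a\to1$ at infinity \cite{RR}.

\begin{theorem}\label{thm: collapse}
The maximal future development of an admissible datum contains a trapped sphere if, for some $R>0$, one of the following holds:
\begin{itemize}
\item[$i$)] $2m(R)/R\ge1-10^{-17}$, and $j\le0$ on $[3R/4,5R/4]$;
\item[$ii$)] $2m(R)/R\ge1-10^{-17}$, and the maximal past development contains no anti-trapped sphere;
\item[$iii$)] the solution exists for all $t\ge0$ in Schwarzschild coordinates, and
\[
\liminf_{t\to\infty}\frac{2m(t,R)}{R}>\frac89 .
\]
\end{itemize}
In each case the development contains a black hole and has a complete future null infinity.
\end{theorem}

\begin{remark}
Let $f_0\not\equiv0$ be admissible and even in $w$. Since $m$ is linear in $f_0$, the datum $cf_0$ is admissible for $c$ in an interval $[0,c_*)$. By ($i$), it collapses whenever $c\ge(1-10^{-17})c_*$, whatever the profile $f_0$. Collapse at large amplitude was observed numerically for particular profiles in \cite{RRS}.
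\end{remark}

\begin{remark}
The constant $8/9$ in ($iii$), and in Theorem \ref{thm: sharp} for $\Omega=1$, is optimal: the static shells of \cite{An2} approach it. We make no such claim for $\eta_\Omega$. In particular, we do not decide whether exceeding $8/9$ at a single instant is enough in ($i$) and ($ii$).
\end{remark}

The proofs of Theorems \ref{thm: sharp} and \ref{thm: collapse}-($iii$) adapt to gravity the virial argument used by N.~Soave \cite[Theorem 1.13]{So} for the Schr\"odinger equation with combined powers, which builds on \cite{Gl,BC}. There one studies the energy along mass-preserving dilations. The derivative of this \emph{fiber map} is the Pohozaev functional, which is also the time derivative of the virial. Beyond the maximum of the fiber map this functional is negative in a quantitative way, and this forces blow-up.

To see the analogy, take a thin shell of ultrarelativistic particles, momentarily at rest at radius $e^{-s}$, whose angular momenta have moduli adding up to $A$. Its mass is
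\[
\Psi(s)=Ae^{s}-\tfrac12A^2e^{3s}.
\]
This fiber map has a single critical point, a maximum, at which $2m/r=8/9$. For general matter we introduce the virial and the \emph{Pohozaev functional} of the ball of radius $R$,
\[
V_R(t):=\int_0^R\frac{4\pi r^3j}{D}\,dr,\qquad
\cP_R(t):=\int_0^R4\pi r^2a\Big(p+2p_T-\frac{m(\rho+p)}{r-2m}\Big)dr .
\]
They satisfy $V_R'\le\cP_R$, and the sign suggested by the thin shell holds for every configuration.

\begin{proposition}\label{prop: Poh}
Assume \eqref{E}. If $2m(t,R)/R\ge x_\Omega$, then
\[
\cP_R(t)\le-R\,a(t,R/2)\Big(\frac{2m(t,R)}{R}-x_\Omega\Big).
\]
\end{proposition}

In the Schr\"odinger case the argument ends because the variance is non-negative. Here the main difficulty is to bound the virial, which contains the factor $1/D$. We do this with a second virial identity, written on light cones and localized to an annulus. Its multiplier is null, as in the red-shift estimate of M.~Dafermos and I.~Rodnianski \cite{DaRo}, but no horizon or background metric is given. When the localized virial is large, its derivative is exponentially negative, and this yields a bound independent of the data.

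Section \ref{sec: pre} collects the field equations. Proposition \ref{prop: Poh} is proved in Section \ref{sec: Poh}, and the estimate on light cones in Section \ref{sec: null}. Theorems \ref{thm: gap} and \ref{thm: sharp} are proved in Section \ref{sec: hor}, and Theorem \ref{thm: collapse} in Section \ref{sec: trap}.

Concerning notation, Latin indices refer to $\cQ$, and a hat denotes multiplication by $4\pi r^2$, as in $\hat\rho=4\pi r^2\rho$. We often use that \eqref{Einstein} and \eqref{E} are invariant under time reversal and under constant rescalings of the metric.

\section{Preliminaries}\label{sec: pre}

\subsection*{Field equations}
Let $S_{ab}:=4\pi r^2T_{ab}$, $Y:=-g^{ab}S_{ab}=\hat\rho-\hat p$, and $\tau:=8\pi r^2p_T$. The Einstein equations and the conservation law $\nabla^\alpha T_{\alpha\beta}=0$ give the standard system
\begin{gather}
\nabla_a\nabla_br=\frac m{r^2}g_{ab}-\frac1r(S_{ab}+Yg_{ab}),\label{Hess}\\
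\nabla_am=(S_{ab}+Yg_{ab})\nabla^br,\qquad\nabla^aS_{ab}=\frac\tau r\nabla_br .\label{cons}
\end{gather}

\subsection*{The energy conditions in a null frame}
At a regular sphere let $e_1=\nabla r/\sqrt D$, and let $e_0$ be the future unit vector orthogonal to it, so that $\hat\jmath=-S(e_0,e_1)$. The null vectors $L_\pm:=(e_1\pm e_0)/\sqrt D$ satisfy
\[
L_\pm r=1,\qquad\nabla r=\tfrac D2(L_++L_-),\qquad S(L_+,L_-)=-Y/D .
\]
We set $P_\pm:=S(L_\pm,L_\pm)$ and
\begin{gather*}
J:=S(L_-,\nabla r)=\tfrac12(DP_--Y),\qquad \Pi:=S(\nabla r,\nabla r)=\tfrac14D^2(P_++P_-)-\tfrac12DY,\\
\Delta:=P_-\Pi-J^2=\tfrac14(D^2P_+P_--Y^2).
\end{gather*}

\begin{lemma}\label{lem: energy}
The quantities $P_\pm$, $Y$, $\Pi$, $\Delta$ are non-negative, and $\tau\le\Omega Y+(\Omega-1)\sqrt\Delta$.
\end{lemma}

\begin{proof}
By \eqref{E}, $Y\ge0$ and $\Pi\ge0$. For $c>0$, the observer orthogonal to the unit vector $\frac12\sqrt D\,(cL_++c^{-1}L_-)$ measures
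\[
\hat p(c)=\tfrac14D(c^2P_++c^{-2}P_-)-\tfrac12Y\ge0 .
\]
Hence $P_\pm\ge0$, and $\inf_c\hat p(c)=\frac12(D\sqrt{P_+P_-}-Y)\ge0$. It follows that $\Delta\ge0$ and
\[
\inf_c\hat p(c)=\tfrac12\big(\sqrt{Y^2+4\Delta}-Y\big)\le\sqrt\Delta .
\]
Finally, the last condition in \eqref{E} reads $\tau\le\Omega Y+(\Omega-1)\hat p(c)$.
\end{proof}

The same computation can be made with any pair of null vectors. At every sphere, regular or not, and for every null vector $L\neq0$, it gives
\begin{equation}\label{null}
S(L,L)\ge0,\qquad\text{and}\qquad S(L,L)=0\ \implies\ Y=0 .
\end{equation}
By \eqref{Hess}, $r$ is therefore concave along affinely parametrized null geodesics of $\cQ$.

\subsection*{Ingoing coordinates}
In a region of regular spheres, let $v$ be constant on ingoing rays and increasing to the future. Then
\[
g=-\kappa^2D\,dv^2+2\kappa\,dv\,dr,\qquad\kappa>0,\qquad L_-=\pa_r,\qquad\nabla r=\kappa^{-1}\pa_v+D\pa_r,
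\]
and outgoing rays solve $dr/dv=\kappa D/2$. In these coordinates we write $P$ for $P_-$. From \eqref{Hess} and \eqref{cons},
\begin{equation}\label{Bondi}
\frac{r\kappa_r}{\kappa}=P,\qquad m_r=\frac{DP+Y}2,\qquad m_v=\kappa(\Pi-DJ).
\end{equation}
Thus $\kappa$ and $m$ are non-decreasing in $r$.

\begin{lemma}\label{lem: div}
We have $\nabla^a(S_{ab}L_\pm^b)=\tau/r-mP_\pm/r^2$. In particular,
\begin{equation}\label{P eq}
\pa_vP+\pa_r(\kappa J)=\kappa\Big(\frac\tau r-\frac{mP}{r^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By time reversal it suffices to consider $L_-=\pa_r$. By \eqref{cons}, the divergence equals $\tau/r+\frac12S^{ab}\pa_rg_{ab}$. Since $S^{vv}=P/\kappa^2$, $S^{vr}=J/\kappa$ and $J-DP=-m_r$,
\[
\tfrac12S^{ab}\pa_rg_{ab}=(J-DP)\frac{\kappa_r}\kappa-\frac{PD_r}2=-\frac{m_rP}r+P\Big(\frac{m_r}r-\frac m{r^2}\Big)=-\frac{mP}{r^2}.
\]
The current has components $(P/\kappa,J)$ and the volume element is $\kappa\,dv\,dr$, which gives \eqref{P eq}.
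\end{proof}

\subsection*{Fluxes through graphs}
By a \emph{graph} we mean a piecewise smooth curve of regular spheres, parametrized by $r$, whose tangent is $\alpha L_++(1-\alpha)L_-$ with $\alpha\in[0,1]$. In ingoing coordinates it is given by a non-decreasing function $v=\sigma(r)$, with $\alpha=\kappa D\sigma'/2$. Along a graph we define the non-negative fluxes
\[
\theta_-:=(1-\alpha)P_-+\alpha\frac YD=P-\kappa J\sigma',\qquad\theta_+:=\alpha P_++(1-\alpha)\frac YD .
\]
Time reversal exchanges them. Since $2L_\pm m=DP_\pm+Y$, along a graph
\begin{equation}\label{dm}
2\,\frac{dm}{dr}=D(\theta_++\theta_-).
\end{equation}

\subsection*{The virial identity}
On a polar slice $\alpha=1/2$ and $\theta_\pm=(\hat\rho\mp\hat\jmath)/D$, so that
\begin{equation}\label{V theta}
V_R=\frac12\int_0^Rr(\theta_--\theta_+)\,dr .
\end{equation}
In the coordinates \eqref{Schw} the field equations give
\begin{equation}\label{polar}
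\pa_rm=\hat\rho,\qquad0\le\frac{\pa_ra}a=\frac{\hat\rho+\hat p}{r-2m}\le\frac{2\hat\rho}{rD}=\frac{\theta_++\theta_-}r .
\end{equation}
The dilation field is now $r\pa_r=\frac r2(L_++L_-)$, and Lemma \ref{lem: div} yields
\[
\pa_t\Big(\frac{r\hat\jmath}D\Big)+\pa_r(ra\hat p)=a\Big(\hat p+\tau-\frac{m(\hat\rho+\hat p)}{r-2m}\Big).
\]
Integrating from the centre, where $\hat p=O(r^2)$, we obtain
\begin{equation}\label{virial}
V_R'(t)=\cP_R(t)-R\,(a\hat p)(t,R)\le\cP_R(t).
\end{equation}
For the Einstein--Vlasov system, identities of this type appear in \cite{An4,CCSS}.

\section{The Pohozaev functional beyond the Buchdahl threshold}\label{sec: Poh}

Let $N:=1+2\Omega\ge3$, and for $x\in[0,1)$ define
\[
\psi(x):=\big(1-\sqrt{1-x}\big)\Big(N-\frac1{\sqrt{1-x}}\Big),\qquad\text{so that}\qquad\psi'(x)=\frac{N(1-x)-1}{2(1-x)^{3/2}} .
\]
The function $\psi$ vanishes at $0$ and at $x_\Omega=1-N^{-2}$. Its only critical point is the maximum point $x_*=1-N^{-1}\ge2/3$. On $[x_\Omega,1)$ we have $\psi'\le-N^2(N-1)/2$.

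\begin{proof}[Proof of Proposition \ref{prop: Poh}]
Fix $t$, and for $r\le R$ set $x(r):=2m(r)/R$ and $\beta(r):=a(r)\sqrt{1-x(r)}$. Both functions are non-decreasing, since by \eqref{polar}
\[
\frac{\beta'}\beta=\frac{\hat\rho+\hat p}{r-2m}-\frac{\hat\rho}{R-2m}\ge0 .
\]
Using \eqref{E} and $r\le R$, we find
\[
\cP_R\le\int_0^Ra\Big(\Omega-\frac m{R-2m}\Big)\hat\rho\,dr=\frac R2\int_0^R\beta\,\psi'(x)\,x'\,dr .
\]
Choose $r_*$ with $x(r_*)=x_*$. Then $\psi'(x)\ge0$ for $r\le r_*$ and $\psi'(x)\le0$ for $r\ge r_*$. Hence $\beta\psi'(x)\le\beta(r_*)\psi'(x)$ on $(0,R)$, and
\[
\cP_R\le\frac R2\beta(r_*)\,\psi(x(R))\le-\frac{N^{3/2}(N-1)}4\,R\,a(r_*)\,\big(x(R)-x_\Omega\big).
\]
To conclude, note that $N^{3/2}(N-1)\ge4$, and that $a(r_*)\ge a(R/2)$ because $r_*>2m(r_*)\ge2R/3$.
\end{proof}

For a static solution, \eqref{virial} gives $\cP_R\ge0$, and we recover \eqref{static}.

\section{A localized virial estimate on light cones}\label{sec: null}

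We fix the constants
\[
\eps:=\frac1{4\Omega-2}\le\frac12,\qquad b:=1+\eps,\qquad\ell:=1+\log\frac b\eps,\qquad K:=4.3+3\log\Omega,
\]
and, for $r\in[1,b]$, the weights
\[
\zeta(r):=\frac{b-r}\eps,\qquad\omega(r):=\zeta(r)\Big(1-\frac1r\Big).
\]
Notice that $\omega(1)=\omega(b)=0$ and $0\le r\omega\le\eps/4$. For a graph $\Sigma$ over $[r_0,br_0]$, let
\[
I_\pm(\Sigma,r_0):=\frac1{r_0}\int_{r_0}^{br_0}\omega\Big(\frac r{r_0}\Big)\,\theta_\pm\,dr .
\]

\begin{proposition}\label{prop: null}
Let $\Sigma=\{v=\sigma(r)\}$ be a graph over $[r_0,br_0]$, and denote by $\Sigma_z$ the graph of $\min\{z,\sigma\}$. Let $z_0\le\sigma(br_0)$. Suppose that the closed region between $\Sigma_{z_0}$ and $\Sigma$ lies in an ingoing chart, and that $0<D\le1$ there. Then:
\begin{itemize}
\item[$i$)] $I_-(\Sigma,r_0)\le\max\{I_-(\Sigma_{z_0},r_0)+\eps\ell/2,\ \eps K\}$.
\item[$ii$)] If $z_0<\sigma(r_0)$ and $\int_{z_0}^{\sigma(r_0)}\kappa(v,r_0)\,dv\ge r_0/2$, then $I_-(\Sigma,r_0)\le\eps K$.
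\end{itemize}
\end{proposition}

By scaling we take $r_0=1$. We add to $\omega P$ the correction $\frac12\log(1-2m/b)$, whose time derivative brings in the radial pressure with a good sign. Let
\[
q:=\frac1{b-2m},\qquad\chi:=\zeta\,\frac{2m-1}r .
\]
Direct computation gives
\begin{equation}\label{alg}
\omega=\chi+\zeta D,\qquad q(\chi+D)=\frac{r-1}{\eps r},\qquad\omega'=\frac\zeta{r^2}-q(\chi+D).
\end{equation}
Both $qD$ and $(r-1)/(\eps r)$ lie in $[0,1/r]$, and so
\begin{equation}\label{qchi}
q|\chi|\le1/r .
\end{equation}
By \eqref{Bondi} and \eqref{P eq},
\begin{equation}\label{loc vir}
\pa_v\Big[\omega P+\frac12\log\Big(1-\frac{2m}b\Big)\Big]+\pa_r(\kappa\omega J)=\kappa B,
\end{equation}
where $B=\omega'J+\omega(\tau/r-mP/r^2)-q(\Pi-DJ)$. Using \eqref{alg} and $2J=DP-Y$, this becomes
\begin{equation}\label{B}
B=-\frac{\chi P}{2r}-\frac{\zeta Y}{2r^2}-q(\chi J+\Pi)+\frac{\omega\tau}r .
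\end{equation}

\begin{lemma}\label{lem: B}
Where $2m\le1$ we have $B\le\frac32\Omega^2m_r$. Where $2m>1$ we have $B\le-\chi P/(5r)\le0$.
\end{lemma}

\begin{proof}
If $P=0$, Lemma \ref{lem: energy} gives $J=Y=\Delta=0$ and $\tau\le0$, so that $B\le0$ and both claims hold. Let then $P>0$, and put $\nu:=(\Omega-1)\eps\in[0,1/4)$. Since $\Omega\eps=\frac12-\nu$,
\[
\frac{\omega\,\Omega Y}r\le\Big(\frac12-\nu\Big)\frac{\zeta Y}{r^2}.
\]
Moreover $\Pi=(J^2+\Delta)/P$, and
\[
(\Omega-1)\frac\omega r\sqrt\Delta-\frac{q\Delta}P\le E:=\frac{(\Omega-1)^2\omega^2P}{4qr^2}.
\]
From \eqref{B} and Lemma \ref{lem: energy} we infer that
\begin{equation}\label{B2}
B\le-\frac{\chi P}{2r}-\frac{\nu\zeta Y}{r^2}-q\Big(\chi J+\frac{J^2}P\Big)+E .
\end{equation}

\smallskip
\noindent\textbf{The case $2m\le1$.} Here $\chi\le0$. By \eqref{alg}, both $|\chi|$ and $\omega$ are at most $D\le1$. Also $1/q\le3/2$, so $E\le\frac38(\Omega-1)^2DP$. By \eqref{qchi}, the third term in \eqref{B2} is at most $q\chi^2P/4\le|\chi|P/4$. Therefore
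\[
B\le\Big(\frac34+\frac38(\Omega-1)^2\Big)DP\le\frac34\Omega^2DP\le\frac32\Omega^2m_r .
\]

\smallskip
\noindent\textbf{The case $2m>1$.} Here $1/q<\eps$, $D<\eps$ and $0\le\chi\le\omega\le\eps/4$. From
\[
D^2P=DY+2DJ\le DY+\tfrac12D^2P+2J^2/P
\]
we get $D^2P\le2DY+4J^2/P$. Since $\omega^2\le2\chi^2+2\zeta^2D^2$,
\[
E\le\frac{(\Omega-1)^2}{2qr^2}\Big(\chi^2P+2\zeta DY+\frac{4J^2}P\Big)\le\frac{\nu^2}{r^2}\Big(\frac{\chi P}8+\zeta Y+\frac{2qJ^2}P\Big).
\]
We insert this in \eqref{B2}, and use $\nu<1/4$ and \eqref{qchi}:
\[
B\le-\frac{\chi P}{2r}+\frac{\chi P}{128\,r}-q\Big(\chi J+\frac{7J^2}{8P}\Big)\le\Big(-\frac12+\frac1{128}+\frac27\Big)\frac{\chi P}r\le-\frac{\chi P}{5r}.\qedhere
\]
\end{proof}

On an ingoing ray, the region where $B$ may be positive lies at smaller radii than the region where it is negative. The weight $\kappa$ in \eqref{loc vir} therefore favours the negative part.

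\begin{proof}[Proof of Proposition \ref{prop: null}]
For $z\in[z_0,\sigma(b)]$ let
\[
F(z):=\int_{\Sigma_z}\Big[\omega\theta_-+\frac12\log\Big(1-\frac{2m}b\Big)\Big]dr,\qquad y(z):=\frac{4F(z)}\eps-4\ell .
\]

\smallskip
\noindent\textbf{Step 1) Bounds for $F$.} Since $0\le2m<r$ and $\int_1^b\log(1-r/b)\,dr=-\eps\ell$,
\begin{equation}\label{F I}
I_-(\Sigma_z,1)-\eps\ell/2\le F(z)\le I_-(\Sigma_z,1).
\end{equation}
By \eqref{alg}, $\omega=\chi_++\min\{\omega,\zeta D\}$, where $\chi_+=\max\{\chi,0\}$. The last term is at most $D\min\{\eps q,1\}$. This is clear if $2m>1$, while for $2m\le1$ we have $\omega/D\le(r-1)/(r-2m)\le\eps q$. By \eqref{dm},
\[
\int_{\Sigma_z}\min\{\omega,\zeta D\}\,\theta_-\,dr\le\int_0^b\min\Big\{\frac\eps{b-x},1\Big\}dx=\eps\ell .
\]
Consequently
\begin{equation}\label{y G}
\frac{\eps\,y(z)}4\le\int_{\Sigma_z}\chi_+\theta_-\,dr .
\end{equation}

\smallskip
\noindent\textbf{Step 2) A differential inequality.} For $z<\sigma(b)$, the set $\{\sigma>z\}$ is an interval with endpoints $c=c(z)$ and $b$. We integrate \eqref{loc vir} between two of the graphs $\Sigma_z$. There is no flux at $r=1$ or $r=b$, so $F$ is Lipschitz and
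\[
F'(z)=\int_c^b(\kappa B)(z,r)\,dr\qquad\text{for a.e. }z .
\]
The mass is non-decreasing along $\Sigma_z$. Let $r_*$ be the largest radius at which $2m\le1$ on $\Sigma_z$, with $r_*:=1$ if there is none. If $r_*<c$, then $F'(z)\le0$ by Lemma \ref{lem: B}.

Suppose that $r_*\ge c$, which is always the case for $z<\sigma(1)$. Let $k:=\kappa(z,r_*)$. By Lemma \ref{lem: B} and the monotonicity of $\kappa$,
\[
\int_c^{r_*}\kappa B\,dr\le\frac32\Omega^2k\int_c^{r_*}m_r\,dr\le\frac34\Omega^2k .
\]
For $r\ge r_*$ put $G(r):=\int_{r_*}^r\chi P\,dr'$. As $r\chi\le\eps/4$ and $P=r\kappa_r/\kappa$, we have $\kappa\ge ke^{4G/\eps}$. Also $G(b)\ge\eps y/4$, by \eqref{y G}. Since $r\le3/2$,
\[
\int_{r_*}^b\kappa B\,dr\le-\frac{2k}{15}\int_{r_*}^be^{4G/\eps}G'\,dr\le-\frac{2k}{15}\,\frac\eps4\,(e^y-1).
\]
Using $1/\eps\le2\Omega^2$, we arrive at $y'\le k\big(6\Omega^4-\frac2{15}(e^y-1)\big)$. With $y_0:=\log(100\,\Omega^4)$, this implies
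\begin{equation}\label{Riccati}
y'\le-\frac k{15}\,e^y\qquad\text{whenever }y\ge y_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 3) Conclusion.} In both cases of Step 2, $y'\le0$ a.e. on $\{y\ge y_0\}$. Hence $\max\{y,y_0\}$ is non-increasing. If $y(\sigma(b))\le y_0$, then by \eqref{F I}
\[
I_-(\Sigma,1)\le\eps\Big(\frac{y_0}4+\frac{3\ell}2\Big)\le\eps\Big(\frac{\log10+3+3\log3}2+3\log\Omega\Big)\le\eps K,
\]
where we used $b/\eps=4\Omega-1\le3\Omega^{4/3}$. Otherwise $F(\sigma(b))\le F(z_0)$. Together with \eqref{F I}, this proves ($i$).

For ($ii$), assume that $y>y_0$ on all of $[z_0,\sigma(1)]$. On this interval $k\ge\kappa(z,1)$, so \eqref{Riccati} shows that $e^{-y}$ increases by at least $1/30$. This is impossible, since $0<e^{-y}<1/100$. Thus $y\le y_0$ at some point, and then also at $\sigma(b)$.
\end{proof}

We record two consequences of bounds on $I_\pm$.

\begin{lemma}\label{lem: conseq}
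Let $\Sigma$ be a graph over $(0,\infty)$.
\begin{itemize}
\item[$i$)] If $I_+(\Sigma,r_0)+I_-(\Sigma,r_0)\le2\eps K$, then $D>\eta_\Omega$ at the point of $\Sigma$ with $r=(1+3\eps/5)r_0$.
\item[$ii$)] If, for one choice of sign, $I_\pm(\Sigma,r_0)\le\eps K$ for all $r_0>0$, then $\int_0^Rr\theta_\pm\,dr\le C(\Omega)R^2$ for all $R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Let $r_0=1$, $r_1=1+2\eps/5$, $r_2=1+3\eps/5$, and $\Theta(r):=\int_{r_1}^r(\theta_++\theta_-)\,dr'/r'$. On $[r_1,r_2]$ we have $r\omega\ge6\eps/25$, whence $\Theta(r_2)\le25K/3$. By \eqref{dm},
\[
\frac d{dr}\big[(r-2m)e^\Theta\big]=e^\Theta\ge1 .
\]
Since $r_2\le1.3$ and $\eps\ge1/(2\Omega^2)$,
\[
D(r_2)\ge\frac\eps{5r_2}\,e^{-25K/3}\ge\frac{e^{-35.84}}{13}\,\Omega^{-27}>10^{-17}\,\Omega^{-27}.
\]
($ii$) By Fubini's theorem,
\[
\frac{\eps KR^2}2\ge\int_0^Rr_0I_\pm(\Sigma,r_0)\,dr_0\ge\Big(\int_1^b\frac{\omega(s)}{s^2}\,ds\Big)\int_0^Rr\theta_\pm\,dr .\qedhere
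\]
\end{proof}

\section{Properties of horizonless spacetimes}\label{sec: hor}

In this section the spacetime is horizonless. On each half of a radial null geodesic, starting from the centre, $r$ is concave and unbounded, and so it has positive derivative. Hence all spheres are regular. Labelling the ingoing rays by the proper time $v$ at which they reach the centre, we obtain a global ingoing chart, whose range is the product of an interval with $\{r\ge0\}$. Since $m=0$ at the centre, \eqref{Bondi} gives $0<D\le1$.

\begin{lemma}\label{lem: hor}
For every $r_0>0$, the integral $\int\kappa(v,r_0)\,dv$ diverges both to the past and to the future. Every graph $\Sigma$ over $(0,\infty)$ satisfies $I_\pm(\Sigma,r_0)\le\eps K$.
\end{lemma}

\begin{proof}
If an outgoing ray leaves the centre at $v=v_0$ and reaches $r_0$ at $v=v_1$, then
\[
2r_0=\int_{\text{ray}}\kappa D\,dv\le\int_{v_0}^{v_1}\kappa(v,r_0)\,dv .
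\]
Either $v_0$ or $v_1$ can be prescribed at will, and iteration gives the first claim. The bound for $I_-$ now follows from Proposition \ref{prop: null}-($ii$), and the one for $I_+$ by time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Given a sphere of radius $R>0$, let $\Sigma$ be the outgoing ray through it. We apply Lemma \ref{lem: hor} and Lemma \ref{lem: conseq}-($i$) with $r_0=R/(1+3\eps/5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
On $\{r=R\}$ we have $ds=\sqrt D\,\kappa\,dv$. By Theorem \ref{thm: gap} and Lemma \ref{lem: hor}, $s$ ranges over $\R$.

The integral curve of $\nabla r$ through a given point solves $dv/dr=1/(\kappa D)$. It stays between the two null rays through that point, and hence is defined for all $r>0$. Thus polar slices foliate the spacetime, and we may use the coordinates \eqref{Schw}. Lemma \ref{lem: hor} and Lemma \ref{lem: conseq}-($ii$) apply to every slice. With \eqref{V theta} and \eqref{polar}, they give
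\[
|V_R(t)|\le C_1R^2,\qquad a(t,R)\le C_2\,a(t,R/2),
\]
where $C_1$ and $C_2$ depend only on $\Omega$. Let $t_1$, $t_2$ correspond to $s_1$, $s_2$. Since $ds\le a(t,R)\,dt$, Proposition \ref{prop: Poh} and \eqref{virial} yield
\[
\int_{s_1}^{s_2}\Big(\frac{2m}R-x_\Omega\Big)ds\le\frac{C_2}R\big(V_R(t_1)-V_R(t_2)\big)\le2C_1C_2R .\qedhere
\]
\end{proof}

\section{Formation of trapped surfaces}\label{sec: trap}

In this section we consider the Einstein--Vlasov system, so that $\Omega=1$, $\eps=1/2$ and $b=3/2$. Let $\Sigma$ be the polar slice carrying an admissible datum of total mass $M$, and let $\cQ^+$ be the space of orbits of its maximal future development. We use double null coordinates $(u,v)$ with $v=-u=r$ on $\Sigma$, the outgoing rays being the lines of constant $u$. Two known results are needed.

\begin{itemize}
\item[(A)] \emph{Extension principle} \cite{DaRe}. Suppose that a closed coordinate rectangle is disjoint from the closure of the centre, and that all its points except possibly the future vertex lie in $\cQ^+$ and satisfy $r_u<0<r_v$. Then the vertex belongs to $\cQ^+$.
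\item[(B)] \emph{Completeness} \cite{Da,DaRe}. If $\cQ^+$ contains a trapped sphere, then the black hole region is not empty and future null infinity is complete.
\end{itemize}

A singularity might form at the centre. For this reason we work in
\[
\cW:=\{(u,v):\ u<0,\ u+v\ge0\},
\]
which the centre cannot influence.

\begin{lemma}\label{lem: W}
If $\cQ^+$ contains no trapped sphere, then $\cW\subset\cQ^+$. Moreover, $r_u<0<r_v$ and $0\le m\le M$ in $\cW$.
\end{lemma}

\begin{proof}
We have $r_u<0$ on $\Sigma$, and hence everywhere, by concavity along ingoing rays. The absence of trapped spheres then means that $r_v\ge0$. Suppose that $r_v=0$ at some point, necessarily not on $\Sigma$. This is a minimum point of $r_v$, and $2m=r$ there. By \eqref{Hess},
\[
0=\pa_vr_v=-\frac{S_{vv}}r,\qquad0=\pa_ur_v=\frac{g_{uv}(1-Y)}{2r},
\]
in contradiction with \eqref{null}. Thus $r_v>0$.

If a point of $\cW$ were not in $\cQ^+$, the compact triangle to its past would contain such a point with $u+v$ minimal, and this contradicts (A). Finally, each point of $\cW$ is joined to $\Sigma$ by an outgoing and by an ingoing ray, so \eqref{dm} gives $0\le m\le M$.
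\end{proof}

Next we exclude that a light ray stays at bounded radius while no trapped sphere forms, as happens in an extremal black hole.

\begin{lemma}\label{lem: escape}
If $\cQ^+$ contains no trapped sphere, then $r(u,v)\to\infty$ as $v\to\infty$, for every $u<0$. Moreover, $I_+(\Sigma,r_0)\le\eps K$ for every $r_0>0$.
\end{lemma}

\begin{proof}
We use the ingoing chart $(v,r)$ on $\cW$. On $\Sigma$ we have $v=r$ and $\alpha=1/2$, so $\kappa=1/D\ge1$ there.

Suppose that $r\le R_1$ on a ray $u=u_1<0$; we may take $R_1\ge4M$. The same bound holds on every ray $u\in[u_1,0)$. Fix such a $u$, and let $z_0:=2R_1$. For $z\ge z_0$, let $\Gamma^z$ be the graph which follows $\Sigma$ up to $r=|u|$, then the outgoing ray $u$ up to $v=z$, and then the line $v=z$ up to $r=z$. Truncating $\Gamma^z$ at $v=z_0$ gives $\Gamma^{z_0}$ for $r\le z_0$. We cover $[|u|,R_1]$ by finitely many intervals $(r_0,br_0)$ with $r_0<R_1$, and apply Proposition \ref{prop: null}-($i$) to each of them. This gives
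\begin{equation}\label{unif}
\sup_{z\ge z_0}\int_{\Gamma^z\cap\{|u|\le r\le R_1\}}\theta_-\,dr<\infty .
\end{equation}

On the outgoing part of $\Gamma^z$ we have $\theta_-\,dr=\frac12\kappa Y\,dv$. Hence $\int^\infty\kappa Y\,dv<\infty$ along the ray $u$. Also $\int^\infty\kappa D\,dv\le2R_1$ along this ray.

On the line $v=z$ we have $\theta_-=P=r\kappa_r/\kappa$. For $r\ge R_1$, where $D\ge1/2$, we also have $P\le4m_r$. Since $m\le M$ and $\kappa\ge1$ at $r=z$, it follows from \eqref{unif} that $\kappa$ is bounded below by a positive constant along the ray $u$.

We now differentiate $r_v=\kappa D/2$ with respect to $u$. By \eqref{Bondi}, along the ray,
\[
\frac{d}{dv}\log|r_u|=\frac12\pa_r(\kappa D)=\frac{\kappa(1-D-Y)}{2r}.
\]
As $|u|\le r\le R_1$, the preceding bounds imply that $|r_u(u,v)|\to\infty$ as $v\to\infty$. This holds for every $u\in[u_1,0)$, whereas $\int_{u_1}^0|r_u|\,du\le R_1$ for all large $v$. Fatou's lemma gives a contradiction, and the first claim is proved.

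For the second claim we reverse time. The function $\tilde v:=-u$ becomes an ingoing coordinate and, by the first claim, $\cW$ is the whole set $\{0<\tilde v\le r\}$, with $\Sigma=\{\tilde v=r\}$. The corresponding coefficient $\tilde\kappa$ is at least $1$ on $\Sigma$ and is non-decreasing in $r$, so $\tilde\kappa\ge1$ in $\cW$. Proposition \ref{prop: null}-($ii$) applies with $z_0=r_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: collapse}]
In view of (B), it is enough to find a trapped sphere. We assume that there is none.

\smallskip
\noindent\textbf{Cases ($i$) and ($ii$).} Let $r_0:=10R/13$, so that $(1+3\eps/5)r_0=R$ and $[r_0,br_0]\subset[3R/4,5R/4]$. By Lemma \ref{lem: escape}, $I_+(\Sigma,r_0)\le\eps K$. The same bound holds for $I_-(\Sigma,r_0)$. In case ($i$) this is because $\theta_-\le\theta_+$ where $j\le0$, and in case ($ii$) it follows from Lemma \ref{lem: escape} applied to the past development. Lemma \ref{lem: conseq}-($i$) then gives $2m(R)/R<1-10^{-17}$, a contradiction.

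\smallskip
\noindent\textbf{Case ($iii$).} Each slice $\Sigma^t$ of constant $t\ge0$ carries an admissible datum, whose maximal future development is contained in that of $\Sigma$. By Lemma \ref{lem: escape}, Lemma \ref{lem: conseq}-($ii$) and \eqref{V theta}, $V_R(t)\ge-CR^2$ for all $t\ge0$. On the other hand, by Proposition \ref{prop: Poh} and \eqref{virial} there is $\delta>0$ such that $V_R'(t)\le-\delta R\,a(t,R/2)$ for large $t$. Therefore
\begin{equation}\label{lapse}
\int_{t_1}^\infty a(t,R/2)\,dt<\frac R4\qquad\text{for some }t_1\ge0 .
\end{equation}
While $r\le R/2$, an outgoing ray satisfies $dr/dt=aD\le a(t,R/2)$. The ray issuing from $(t_1,R/4)$ thus remains in $\{r<R/2\}$ for all $t\ge t_1$. In the null coordinates based on $\Sigma^{t_1}$, this means that
\[
\{t\ge t_1,\ R/2\le r\le4M\}\subset\{R/4\le-u\le r\le4M\}.
\]
By Lemmas \ref{lem: W} and \ref{lem: escape}, the set on the right is a compact set of regular spheres. Since also $D\ge1/2$ for $r\ge4M$, there exists $D_0>0$ such that $D\ge D_0$ whenever $t\ge t_1$ and $r\ge R/2$. But then \eqref{polar} gives
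\[
a(t,R/2)\ge\exp\Big(-\frac{4M}{RD_0}\Big)\qquad\text{for all }t\ge t_1,
\]
which contradicts \eqref{lapse}.
\end{proof}

\end{document}
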